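# A short proof of the generalized Birman–Schwinger principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, ter Elst and Gesztesy proved that the Jordan chains of $H=H_0+V_2^*V_1$ at a point of $\rho(H_0)$ correspond to those of the function $I+V_1(H_0-z)^{-1}V_2^*$. We prove their theorem, under the same hypotheses, by eliminating the unknowns of one linear system in two ways. The only analytic tools are the closed graph theorem and a Neumann series. The proof gives the inverse correspondence in closed form and corrects a sign in the original recursion. It also applies to Kato's singular perturbations, with no compactness assumption.

## 1. The theorem

We use the setting of [3, Hypothesis 4.1]. Let $\mathcal H,\mathcal K$ be complex Hilbert spaces, and let $H_0$ be a closed operator in $\mathcal H$ with nonempty resolvent set $\rho(H_0)$. Let $V_1,V_2$ be operators from $\mathcal H$ to $\mathcal K$ such that $V_1$ is closed, $V_2$ is densely defined, and

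$$\operatorname{dom}H_0\subseteq\operatorname{dom}(V_2^*V_1).\tag{H}$$

For $z\in\rho(H_0)$, put

$$H=H_0+V_2^*V_1\ \text{ on }\operatorname{dom}H_0,\qquad M(z)=I+V_1(H_0-z)^{-1}V_2^*\ \text{ on }\operatorname{dom}V_2^*.$$

The operator $H$ need not be closed, its resolvent set may be empty, and $M(z)$ may be unbounded.

Fix $z_0\in\rho(H_0)$ and $k\ge1$, and write $R=(H_0-z_0)^{-1}$. Throughout, $j$ runs over $0,\dots,k-1$, and $f_{-1}=0$.

A *Jordan chain of $H$ at $z_0$* is a tuple $f=(f_0,\dots,f_{k-1})$ in $\operatorname{dom}H$ with $f_0\neq0$ and

$$(H-z_0)f_j=f_{j-1}\quad\text{for all }j.\tag{1}$$

A *Jordan chain of $M$ at $z_0$*, in the sense of Keldysh, is a tuple $\varphi=(\varphi_0,\dots,\varphi_{k-1})$ in $\operatorname{dom}V_2^*$ with $\varphi_0\ne0$ and

$$\sum_{\ell=0}^j\frac1{\ell!}M^{(\ell)}(z_0)\varphi_{j-\ell}=0\quad\text{for all }j.\tag{2}$$

Here $M^{(\ell)}(z_0)\psi$ is the $\ell$-th derivative at $z_0$ of $z\mapsto M(z)\psi$. The proof below shows that this function is analytic.

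**Theorem 1** (generalized Birman–Schwinger principle, [3, Theorem 4.5]). *The map $(f_j)\mapsto(V_1f_j)$ is a bijection from the Jordan chains of length $k$ of $H$ at $z_0$ onto those of $M$ at $z_0$. Its inverse is given by the recursion*

$$f_j=R\,(f_{j-1}-V_2^*\varphi_j),\tag{3}$$

*or, in closed form, by*

$$f_j=-\sum_{\ell=0}^jR^{\ell+1}V_2^*\varphi_{j-\ell}.\tag{4}$$

The forward map is part (i) of [3, Theorem 4.5]. The recursion (3) is part (ii), with the sign correction explained in Section 4.

## 2. Proof

The operator $V_1R$ is closed and everywhere defined, hence bounded. So, for $z$ near $z_0$,

$$V_1(H_0-z)^{-1}=V_1R\,\bigl(I-(z-z_0)R\bigr)^{-1}=\sum_{\ell\ge0}(z-z_0)^\ell\,V_1R^{\ell+1}$$

in operator norm. Thus $M(\cdot)\psi$ is analytic for each $\psi\in\operatorname{dom}V_2^*$, and (2) reads

$$\varphi_j=-V_1\sum_{\ell=0}^jR^{\ell+1}V_2^*\varphi_{j-\ell}\quad\text{for all }j.\tag{5}$$

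Now consider the following system in the unknowns $f_j\in\operatorname{dom}H_0$ and $\varphi_j\in\operatorname{dom}V_2^*$:

$$\text{(a)}\quad\varphi_j=V_1f_j,\qquad\qquad\text{(b)}\quad(H_0-z_0)f_j+V_2^*\varphi_j=f_{j-1}\qquad\text{for all }j.$$

*Eliminate $\varphi$.* Given $f$, equations (a) determine $\varphi$, whose entries lie in $\operatorname{dom}V_2^*$ by (H). Substituting this $\varphi$ into (b) gives exactly (1).

*Eliminate $f$.* Given $\varphi$, equations (b) are equivalent to the recursion (3), so they determine $f$, whose entries lie in $\operatorname{ran}R=\operatorname{dom}H_0$. The solution is (4), as one sees by splitting off the term $\ell=0$. Substituting this $f$ into (a) gives exactly (5).

Hence $(f,\varphi)\mapsto f$ and $(f,\varphi)\mapsto\varphi$ map the solutions of the system bijectively onto the solutions of (1) and of (2), respectively. Finally, $\varphi_0=V_1f_0$ and $f_0=-RV_2^*\varphi_0$ show that $f_0\neq0$ if and only if $\varphi_0\ne0$. ∎

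This is the whole proof. It uses nothing from the remaining sections.

## 3. Previous results and what is new

**Eigenvectors and multiplicities.** The case $k=1$ is the classical principle of Birman [4] and Schwinger [17]. Abstract versions are due to Konno and Kuroda [13] and, without self-adjointness, to Gesztesy, Latushkin, Mitrea and Zinchenko [10].

Equality of algebraic multiplicities for isolated eigenvalues was proved by Latushkin and Sukhtayev [14]; see also [8, 9]. These results rest on compactness or Fredholm assumptions, which are absent from Theorem 1.

**Jordan chains.** Theorem 1 is due to Behrndt, ter Elst and Gesztesy [3]. They adapt an argument for Dirichlet-to-Neumann maps [2], which they trace to Derkach and Malamud. Related correspondences are known for Robin-to-Robin maps [5] and for rank-one perturbations of self-adjoint operators [6].

The only earlier proof I know of Theorem 1 in full generality is the one in [3]. After deriving (5), it has three stages.

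1. Lemma 4.4 of [3] shows that every Jordan chain of $H$ satisfies
$$-V_1Rf_{m-1}=\sum_{\ell=1}^mV_1R^{\ell+1}V_2^*V_1f_{m-\ell},\qquad 1\le m\le k.$$
This is proved by induction on an identity between Taylor remainders of the resolvent at a second point $z$, with a limit $z\to z_0$ at each step.
2. The forward direction is deduced from that lemma.
3. The converse is proved by another induction. It forms the sum (4) as an auxiliary vector $\widetilde f_m$, subtracts the correction $R[(H-z_0)\widetilde f_m-f_{m-1}]$, and uses the lemma again to show that $V_1$ annihilates the correction.

**The origin of the idea.** The operators $H-z$ and $M(z)$ are the two Schur complements of

$$\begin{pmatrix}H_0-z&V_2^*\\-V_1&I\end{pmatrix}.$$

This observation is classical. The matrix is, up to signs, Rosenbrock's system matrix [16], and (a), (b) are its chain equations.

For bounded operators, the observation underlies the equivalence after extension of $M(z)$ and $H-z$; see Gohberg, Kaashoek and Lay [11] and Bart, Gohberg and Kaashoek [1]. Versions with unbounded entries are studied in [7]. To reach Theorem 1 along that route, one would construct the equivalence and check, in suitable graph norms, that its factors are analytic and invertible. One would then invoke the invariance of Jordan chains under equivalence and follow the vectors through the factors.

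**What is new.** The contribution of this note is the proof in Section 2, which performs the elimination directly on the finitely many chain equations.

- Two substitutions replace all three stages above and give both directions at once. No auxiliary lemma, remainder identity, correction term or equivalence theory is needed.
- The proof shows that the correspondence is bijective and that (4) is its inverse. In particular, the correction in stage 3 is zero. The lemma in stage 1 is just (4), for $j=m-1$, multiplied by $-V_1R$.
- The same argument works for Kato's singular perturbations (Section 5). For these, [3, Remark 4.9(iii)] records the equality of geometric multiplicities. We obtain the full correspondence of chains.

## 4. Complements

### A sign in the original recursion

In the arXiv version of [3], Theorem 4.5(ii) sets $f_0=-RV_2^*\varphi_0$, as we do, and for $j\geq1$ prints

$$f_j=-R\Bigl(f_{j-1}-V_2^*\sum_{\ell=0}^jV_1R^{\ell+1}V_2^*\varphi_{j-\ell}\Bigr).$$

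By (5), the inner sum equals $-\varphi_j$. The printed formula is therefore $f_j=R(-f_{j-1}-V_2^*\varphi_j)$, which differs from (3) in the sign of $f_{j-1}$. It should read

$$f_j=R\Bigl(f_{j-1}+V_2^*\sum_{\ell=0}^jV_1R^{\ell+1}V_2^*\varphi_{j-\ell}\Bigr),$$

and this is (3).

The change is necessary. Take $\mathcal H=\mathcal K=\mathbb C^2$ with basis $e_0,e_1$, and define $N$ by $Ne_0=0$ and $Ne_1=e_0$. Let $H_0=V_1=I$, $V_2^*=N-I$ and $z_0=0$. Then $M(0)=N$ and $M'(0)=N-I$, so $(\varphi_0,\varphi_1)=(e_0,e_1)$ is a Jordan chain of $M$. Formula (3) gives $(f_0,f_1)=(e_0,e_1)$. The printed formula gives $f_1=e_1-2e_0$, which violates the asserted identity $V_1f_1=\varphi_1$.

This is only a slip in expanding a bracket. The vector actually used in the proof in [3] is $\widetilde f_m-R[(H-z_0)\widetilde f_m-f_{m-1}]$, and it satisfies (3).

### Multiplicities

Let $\mathcal N_k$ be the space of all solutions of (2), with $\varphi_0=0$ allowed. The geometric and algebraic multiplicities of the zero $z_0$ of $M$ are $\dim\mathcal N_1$ and $\sup_k\dim\mathcal N_k$, respectively.

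**Corollary 2.** *For every $k$, the space $\mathcal N_k$ is isomorphic to $\ker(H-z_0)^k$. Hence $H$ and $M$ have the same geometric and algebraic multiplicities at $z_0$, finite or infinite, whether or not $z_0$ is isolated in the spectrum of $H$.*

*Proof.* The bijection in Section 2 between the solutions of (1) and (2) is linear. Moreover, $f\mapsto f_{k-1}$ is an isomorphism from the solutions of (1) onto $\ker(H-z_0)^k$. ∎

### Weaker hypotheses

The proof in Section 2 uses no inner product, and it uses the closedness of $V_1$ only to make $V_1R$ bounded. Theorem 1 therefore holds in Banach spaces whenever $V_1R$ is bounded and everywhere defined. In that statement, $V_2^*$ may be replaced by any linear map into $\mathcal H$ whose domain contains $V_1(\operatorname{dom}H_0)$.

## 5. Singular perturbations

Condition (H) fails for many form perturbations. In this section we replace the hypotheses of Section 1 by the following ones, which come from Kato's factorization method [12, 10]. Write $R_z=(H_0-z)^{-1}$.

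> **(K)** $H_0$ is closed and densely defined. The operators $V_1,V_2$ are closed, with $\operatorname{dom}H_0\subseteq\operatorname{dom}V_1$ and $\operatorname{dom}H_0^*\subseteq\operatorname{dom}V_2$. For some $w_0\in\rho(H_0)$, the operator $V_1R_{w_0}V_2^*$ is bounded on the dense subspace $\operatorname{dom}V_2^*$.

**The Birman–Schwinger function.** By the closed graph theorem, $V_2R_z^*$ is bounded. Its adjoint $G_z=(V_2R_z^*)^*$ is the bounded extension of $R_zV_2^*$ to $\mathcal K$. The resolvent identity extends by continuity to

$$G_z-G_w=(z-w)R_wG_z,\qquad z,w\in\rho(H_0).\tag{6}$$

Since $V_1$ is closed and $V_1G_{w_0}$ is bounded on a dense subspace, $V_1G_{w_0}$ is everywhere defined and bounded. By (6), the same holds for every $V_1G_z$. The closure of $M(z)$ is thus the bounded operator

$$\widehat M(z)=I+V_1G_z.$$

Its Jordan chains are defined by (2), with $\widehat M$ in place of $M$ and with entries in all of $\mathcal K$.

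**The perturbed operator.** For $z\in\rho(H_0)$, define

$$\begin{gathered}\operatorname{dom}\widehat H=\{f\in\operatorname{dom}V_1:\ f+G_zV_1f\in\operatorname{dom}H_0\},\\(\widehat H-z)f=(H_0-z)(f+G_zV_1f).\end{gathered}\tag{7}$$

Descriptions of this kind are standard for singular perturbations; compare [15].

The definition does not depend on $z$. Indeed, put $u_z=f+G_zV_1f$. By (6), the difference $u_z-u_w$ lies in $\operatorname{dom}H_0$, and

$$(H_0-w)(u_z-u_w)=(z-w)(u_z-f).$$

So $u_z\in\operatorname{dom}H_0$ if and only if $u_w\in\operatorname{dom}H_0$. In that case the last identity rearranges to $(H_0-z)u_z+zf=(H_0-w)u_w+wf$, as required.

Since $G_z$ extends $R_zV_2^*$, the operator $\widehat H$ extends the operator sum $H_0+V_2^*V_1$. For $g\in\mathcal H$, definition (7) says that

$$f\in\operatorname{dom}\widehat H,\ \ (\widehat H-z)f=g\quad\Longleftrightarrow\quad f\in\operatorname{dom}V_1,\ \ f=R_zg-G_zV_1f.\tag{8}$$

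Suppose that $\widehat M(z)$ is boundedly invertible for some $z$. Applying $V_1$ to the last equation in (8) gives $V_1f=\widehat M(z)^{-1}V_1R_zg$, and hence

$$f=R_zg-G_z\widehat M(z)^{-1}V_1R_zg.$$

Conversely, this vector solves that equation. This is the resolvent formula that defines the perturbed operator in [12, 10], so $\widehat H$ is Kato's operator whenever the latter is defined. The next theorem does not need this invertibility.

**Theorem 3.** *Assume (K) and let $z_0\in\rho(H_0)$. Put $R=R_{z_0}$ and $G=G_{z_0}$. Then $(f_j)\mapsto(V_1f_j)$ is a bijection from the Jordan chains of length $k$ of $\widehat H$ at $z_0$ onto those of $\widehat M$ at $z_0$. Its inverse is*

$$f_j=-\sum_{\ell=0}^jR^\ell G\varphi_{j-\ell}.\tag{9}$$

*Proof.* By (6), $G_z=(I-(z-z_0)R)^{-1}G$ for $z$ near $z_0$. As $V_1R$ is bounded,

$$\widehat M(z)=I+V_1G+(z-z_0)V_1RG_z=I+\sum_{\ell\ge0}(z-z_0)^\ell\,V_1R^\ell G.$$

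Consider the system

$$\varphi_j=V_1f_j,\qquad f_j=Rf_{j-1}-G\varphi_j\qquad\text{for all }j,$$

with $f_j\in\operatorname{dom}V_1$ and $\varphi_j\in\mathcal K$.

By (8), eliminating $\varphi$ gives exactly the chain equations of $\widehat H$, including the conditions $f_j\in\operatorname{dom}\widehat H$.

Given $\varphi$, the second set of equations has the unique solution (9). Its entries lie in $\operatorname{dom}V_1$, which contains the ranges of $R$ and $G$. Substituting (9) into the first set gives

$$\varphi_j+\sum_{\ell=0}^jV_1R^\ell G\varphi_{j-\ell}=0,$$

and these are the chain equations of $\widehat M$.

The two sets of solutions are therefore in bijection, as in Section 2. Finally, $\varphi_0=V_1f_0$ and $f_0=-G\varphi_0$, so $f_0\ne0$ if and only if $\varphi_0\neq0$. ∎

## References

1. H. Bart, I. Gohberg, M. A. Kaashoek, *Minimal Factorization of Matrix and Operator Functions*, Birkhäuser, 1979.
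2. J. Behrndt, A. F. M. ter Elst, Jordan chains of elliptic partial differential operators and Dirichlet-to-Neumann maps, *J. Spectr. Theory* 11 (2021), 1081–1105.
3. J. Behrndt, A. F. M. ter Elst, F. Gesztesy, The generalized Birman–Schwinger principle, *Trans. Amer. Math. Soc.* 375 (2022), 799–845; arXiv:2005.01195. Numbering and quoted formulas refer to the arXiv version.
4. M. Sh. Birman, On the spectrum of singular boundary-value problems, *Mat. Sb.* 55 (1961), 125–174.
5. G. Cox, Y. Latushkin, A. Sukhtayev, Fredholm determinants, Evans functions and Maslov indices for partial differential equations, arXiv:2206.07677.
6. O. Dobosevych, R. Hryniv, Spectra of rank-one perturbations of self-adjoint operators, arXiv:2006.12241.
7. C. Engström, A. Torshage, On equivalence and linearization of operator matrix functions with unbounded entries, arXiv:1612.01373.
8. R. L. Frank, Eigenvalue bounds for Schrödinger operators with complex potentials. III, *Trans. Amer. Math. Soc.* 370 (2018), 219–240.
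9. F. Gesztesy, H. Holden, R. Nichols, On factorizations of analytic operator-valued functions and eigenvalue multiplicity questions, *Integral Equations Operator Theory* 82 (2015), 61–94.
10. F. Gesztesy, Y. Latushkin, M. Mitrea, M. Zinchenko, Nonselfadjoint operators, infinite determinants, and some applications, *Russ. J. Math. Phys.* 12 (2005), 443–471.
11. I. Gohberg, M. A. Kaashoek, D. C. Lay, Equivalence, linearization, and decomposition of holomorphic operator functions, *J. Funct. Anal.* 28 (1978), 102–144.
12. T. Kato, Wave operators and similarity for some non-selfadjoint operators, *Math. Ann.* 162 (1966), 258–279.
13. R. Konno, S. T. Kuroda, On the finiteness of perturbed eigenvalues, *J. Fac. Sci. Univ. Tokyo Sect. I* 13 (1966), 55–63.
14. Y. Latushkin, A. Sukhtayev, The algebraic multiplicity of eigenvalues and the Evans function revisited, *Math. Model. Nat. Phenom.* 5 (2010), no. 4, 269–292.
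15. A. Posilicano, A Krein-like formula for singular perturbations of self-adjoint operators and applications, *J. Funct. Anal.* 183 (2001), 109–147.
16. H. H. Rosenbrock, *State-Space and Multivariable Theory*, Nelson, 1970.
17. J. Schwinger, On the bound states of a given potential, *Proc. Natl. Acad. Sci. USA* 47 (1961), 122–129.
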